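# Exponential, Bell or factorial: the growth of permutations avoiding a vincular pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an exponential factor, the number of permutations of length $n$ avoiding an arbitrary vincular (Babson–Steingrímsson) pattern. Exactly three behaviours occur, and the right one can be read off the pattern. In particular, we characterize the vincular patterns that satisfy the Stanley–Wilf bound. In the intermediate regime we also find the exponential factor: the number of avoiders is either $B_ne^{o(n)}$ or $2^nB_ne^{o(n)}$, where $B_n$ is the Bell number.

## 1. Introduction

A *vincular pattern* $p$ [BS] is a permutation $\sigma_1\cdots\sigma_k$ of $[k]$ in which some adjacent pairs $\sigma_i\sigma_{i+1}$ are declared to be *bonds*. The other adjacent pairs are separated by dashes, which cut $p$ into *blocks*. A bond $xy$ is *rising* if $x<y$ and *falling* otherwise. An *occurrence* of $p$ in a permutation $\pi$ is a subsequence order-isomorphic to $\sigma$ in which the two entries of each bond are adjacent in $\pi$. Let $\alpha_n(p)$ be the number of permutations of $[n]$ with no occurrence of $p$. We assume $k\ge2$.

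### Previous results

For *classical* patterns, which have no bonds, $\alpha_n(p)\le C^n$. This is the Stanley–Wilf conjecture, proved by Marcus and Tardos [MT].

Bonds change the picture. Claesson [Cl] showed that a pattern of length three with one bond is counted by the Catalan numbers if its unbonded letter is $2$, and by the Bell numbers otherwise. Claesson and Mansour [CM] enumerated the avoiders of all pairs of such patterns. Two general questions arose from this work.

*How fast does $\alpha_n(p)$ grow?* Elizalde [El] proved that $c^nn!<\alpha_n(p)<d^nn!$ for large $n$, with $0<c,d<1$, if $p$ has a block of length at least three. He left open the case in which the longest block has length two. He gave bounds for particular patterns, including 12-34 and 1-23-4, and expected "a big range of possible asymptotic behaviors".

*Which vincular patterns satisfy the Stanley–Wilf bound?* Steingrímsson asked this in [S1, §8]. He suggested that no non-classical pattern of length greater than three does [S1, S2]. The exact enumeration by Bouvel, Guerrini, Rechnitzer and Rinaldi [BGRR] shows that 2-41-3 and 2-14-3 are exceptions. To our knowledge, no general criterion was known.

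### The result

We answer both questions.

Call $p$ **extreme** if it has no bond, or if its only bond joins the letters $1$ and $k$.

Call $p$ **crossed** if there is a weakly increasing labelling $\lambda:[k]\to\{1,2,3,4\}$ such that one of the following holds:

* every bond $xy$ has $(\lambda(x),\lambda(y))\in\{(1,3),(4,2)\}$;
* every bond $xy$ has $(\lambda(x),\lambda(y))\in\{(3,1),(2,4)\}$.

Reversing $p$ exchanges the two alternatives. Extreme patterns are crossed, and all blocks of a crossed pattern have length at most two.

**Theorem 1.** *Let $p$ be a vincular pattern.*

**(a)** *If $p$ is extreme, then $\alpha_n(p)^{1/n}$ tends to a finite limit.*

**(b)** *If $p$ is crossed but not extreme, then*
$$\alpha_n(p)=\kappa^nB_n\,e^{o(n)},\qquad\text{that is,}\qquad \alpha_n(p)^{1/n}\sim\frac{\kappa\, n}{e\log n},$$
*where $\kappa=2$ if $p$ has two rising bonds or two falling bonds, and $\kappa=1$ otherwise.*

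**(c)** *If $p$ is not crossed, then $(\alpha_n(p)/n!)^{1/n}$ tends to a limit in $[1/4,1)$.*

Thus the Stanley–Wilf bound holds exactly for the extreme patterns, which include non-classical patterns of every length. We do not determine the values of the limits in (a) and (c).

| Growth | Examples |
|---|---|
| exponential | 2-13, 2-41-3, 3-2-5-17-6-4 |
| $B_ne^{o(n)}$ | 1-23, 1-23-4, 31-4-2, 13-42 |
| $2^nB_ne^{o(n)}$ | 13-24, 14-23, 14-63-25 |
| factorial | 123, 12-34, 14-32 |

**Corollary 2.** *If $p$ is crossed but not extreme, then $\alpha_n(p)$ is not P-recursive.*

*Proof.* By (b), $(\alpha_n(p)/n!)^{1/n}\sim\kappa/\log n$. So the exponential generating function is entire and of infinite order. An entire solution of a linear differential equation with polynomial coefficients has finite order. ∎

Section 2 contains the lower bounds. Section 3 proves the upper bound in (a), and Sections 4 and 5 prove the upper bound in (b). We quote only the Marcus–Tardos theorem, Claesson's enumeration, Fekete's lemma and the estimate $B_n^{1/n}\sim n/(e\log n)$.

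A *step* of $\pi$ is a pair $\pi_t\to\pi_{t+1}$; it is an ascent or a descent. A *factor* is a sequence of consecutive entries. The letter $C$ denotes a constant that may depend on $p$ and on other fixed parameters, and may change from line to line.

## 2. Limits and lower bounds

### 2.1. Existence of the limits

The permutation $\sigma$ is not both a direct sum and a skew sum. Hence the avoiders of $p$ are closed under one of these two operations, and $\alpha_{m+n}\ge\alpha_m\alpha_n$, as in [Ar]. By Fekete's lemma, (a) follows once we prove $\alpha_n\le C^n$.

Factors of avoiders are avoiders, so $\alpha_n/n!$ is submultiplicative, as in [El]. Hence $(\alpha_n/n!)^{1/n}$ converges. The limit is less than $1$ because $\alpha_k<k!$.

### 2.2. Proof of (c)

Let $w$ be one of the words $12$, $1234$, $4321$, and let $r$ be its length. Let $n_i$ be the number of letters $i$ among the first $n$ letters of $www\cdots$. Split $[n]$ into intervals $V_1<\dots<V_r$ with $|V_i|=n_i$. Call $\pi$ *$w$-periodic* if its entries visit these intervals in the order $www\cdots$. There are $\prod n_i!\ge n!/4^n$ such permutations.

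It therefore suffices to show that if $p$ occurs in some periodic permutation of each of the three kinds, then $p$ is crossed.

Three consecutive entries form $123$, $231$ or $312$ when $w=1234$. They form $321$, $213$ or $132$ when $w=4321$. So $p$ has no block of length three or more.

Let $L^+,U^+$ be the sets of lower and upper letters of the rising bonds, and define $L^-,U^-$ likewise for the falling bonds. The case $w=12$ gives
$$L^+\cup L^-<U^+\cup U^-.\tag{1}$$

Now take an occurrence with $w=1234$. Each falling bond goes from $V_4$ to $V_1$, and each rising bond goes from some $V_i$ to $V_{i+1}$. If a letter of $L^+$ is below a letter of $L^-$, its bond goes from $V_1$ to $V_2$. If a letter of $U^+$ is above a letter of $U^-$, its bond goes from $V_3$ to $V_4$. By (1), these cannot both happen. So $L^-<L^+$ or $U^+<U^-$.

Symmetrically, $w=4321$ gives $L^+<L^-$ or $U^-<U^+$. If bonds of both directions exist, it follows that
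$$L^+<L^-<U^+<U^-\qquad\text{or}\qquad L^-<L^+<U^-<U^+.$$
Otherwise this is immediate from (1). Label the four sets $1,2,3,4$ in order, and extend the labelling monotonically to $[k]$. This shows that $p$ is crossed. ∎

### 2.3. The lower bound in (b)

If $p$ is not extreme, it has a bond and a letter whose value lies outside the range of that bond. These three letters form a pattern counted by the Bell numbers, so $\alpha_n(p)\ge B_n$. This observation is due to Hardarson [S1, §8], and it settles the case $\kappa=1$.

Let $\kappa=2$. After reversing if necessary, $p$ has a rising bond $xy$ and a later rising bond $x'y'$. We use an antichain construction of the kind found in [Br, GP].

Let $m=s^2$. Choose three linear orders on the points $(i,j)\in[s]^2$, sorting them by $i$, by $j$ and by $-(i+j)$ respectively, with ties broken arbitrarily. No point precedes another in all three orders. Each order can be chosen in at least $m!/(2s)^m\ge(s/2e)^m$ ways.

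List the points in the first order, and let $a_t,c_t$ be the ranks of the $t$-th point in the other two. The sequences $a,c$ determine all three orders, since the $t$-th point is $(\lceil t/s\rceil,\lceil a_t/s\rceil)$. Complement $a$ if $x>x'$, and complement $c$ if $y>y'$. Then there are no $t<u$ such that $a_t,a_u$ compare as $x,x'$ do and $c_t,c_u$ compare as $y,y'$ do.

Distribute the values $m+1,\dots,n-m$ arbitrarily among decreasing words $D_0,\dots,D_m$, and form
$$D_0\ a_1\ (n-m+c_1)\ D_1\ \cdots\ a_m\ (n-m+c_m)\ D_m.$$
The only ascents are $a_t\to n-m+c_t$, so this permutation avoids $p$. Taking $s=\lfloor\sqrt{2n/\log n}\rfloor$ gives
$$\alpha_n(p)\ge (s/2e)^{3m}m^{n-2m}=m^{n-m/2}e^{O(m)}=\Big(\frac{2n}{e\log n}\Big)^ne^{o(n)}.\qquad∎$$

## 3. The exponential upper bound

By [MT] and reversal, we may assume that the only bond of $p$ is $\sigma_i\sigma_{i+1}$, with $\sigma_i=1$ and $\sigma_{i+1}=k$. Fix an avoider $\pi$ of length $n\ge2$. We will encode $\pi$ with $O(n)$ bits.

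For each ascent $\pi_t<\pi_{t+1}$, place a *wall* at position $t+\frac12$, with *ends* $\pi_t$ and $\pi_{t+1}$. The wall *spans* an interval of values if the interval lies strictly between its ends. Any set of walls cuts the positions into *regions*.

**Lemma 3.** *There do not exist $k$ disjoint intervals of values and $k-1$ walls spanning all of them such that every interval has a value in each of the $k$ regions.*

*Proof.* Otherwise, use the $i$-th wall for the bond. For $j\ne i,i+1$, take an entry in the $j$-th region from the $\sigma_j$-th lowest interval. This is an occurrence of $p$. ∎

Put $b=2k^2$, and let $J$ be least with $b^J\ge n$. For $0\le j\le J$, cut $[n]$ into consecutive intervals of $b^j$ values, the last possibly shorter. Call these *$j$-rows*.

Let $\mathcal W_0$ be the set of all walls. Obtain $\mathcal W_{j+1}$ by keeping each wall of $\mathcal W_j$ independently with probability $1/b$. Two values in a $j$-row are *equivalent* if no wall of $\mathcal W_j$ spanning that row lies between their positions. Let $f_j$ be the total number of equivalence classes in all $j$-rows.

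The next proof combines the block argument of [MT] with random sampling in the style of Clarkson and Shor [CS].

**Lemma 4.** $\mathbb E f_j\le Cn/b^j$ *for* $0\le j\le J$.

*Proof.* Let $j<J$, and condition on $\mathcal W_j$. For each $(j+1)$-row $R$, form a 0–1 matrix $A_R$. Its rows are the $j$-rows inside $R$. Its columns are the regions cut out by the walls of $\mathcal W_j$ that span $R$. An entry is $1$ if the $j$-row has a value in the region.

A wall that spans a $j$-row inside $R$, but does not span $R$, has an end in $R$. Such a wall adds at most one class to that $j$-row. Writing $|A_R|$ for the number of ones, we get
$$f_j\le\sum_R|A_R|+2b|\mathcal W_j|.\tag{2}$$

The walls of $\mathcal W_{j+1}$ spanning $R$ cut $A_R$ into *panels* of consecutive columns. In total there are $f_{j+1}$ nonzero panels. Call a panel *tall* if it has at least $k$ nonzero rows, and *wide* if it has at least $k$ nonzero columns.

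*Panels that are neither tall nor wide.* These contain at most $k^2f_{j+1}$ ones in total.

*Tall panels that are not wide.* By Lemma 3, no $k$ panels of $A_R$ have $k$ nonzero rows in common. So $A_R$ has at most $k\binom bk$ tall panels. Each of these that is not wide has at most $bk$ ones. There are at most $2n/b^j$ choices of $R$, so the contribution is at most $Cn/b^j$.

*Wide panels.* Given $k$ successive nonzero columns of a panel, call the set of right-hand walls of the first $k-1$ of them a *fence*. A panel with $c\ge k$ nonzero columns has at most $bc$ ones and yields $c-k+1\ge c/k$ fences. The fences from one matrix $A_R$ are distinct. The walls of such a fence span $R$, and $R$ has a value in each of its $k$ regions. By Lemma 3, a given fence arises from fewer than $k$ choices of $R$. So the wide panels contain at most $bk^2F$ ones, where $F$ is the number of distinct fences.

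To bound $F$, list from left to right the walls of $\mathcal W_j$ that span $R$. Call a set of consecutive walls in such a list a *run*. As $R$ moves upwards, the lists are produced from the empty list by at most $2|\mathcal W_j|$ single insertions and deletions. Each operation creates at most $\ell$ new runs of length $\ell$. Hence there are at most $2\ell|\mathcal W_j|$ distinct runs of length $\ell$.

Every fence lies in a run that is disjoint from $\mathcal W_{j+1}$, and a run of length $\ell$ contains at most $\ell^{k-1}$ fences. Therefore
$$\mathbb E(F\mid\mathcal W_j)\le2|\mathcal W_j|\sum_{\ell\ge1}\ell^k(1-1/b)^\ell\le C|\mathcal W_j|.$$

Since $\mathbb E|\mathcal W_j|\le n/b^j$, inequality (2) now gives
$$\mathbb Ef_j\le k^2\,\mathbb Ef_{j+1}+Cn/b^j.$$
We have $k^2/b=1/2$ and $f_J=1\le bn/b^J$. The lemma follows by downward induction. ∎

For values $y'<y$, let $d(y,y')$ be the number of walls with $\pi_t<y\le\pi_{t+1}$ that lie between the positions of $y$ and $y'$. For $y\ge2$, put
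$$\rho(y)=\min_{y'<y}\big(y-y'+d(y,y')\big).$$
Then $1\le\rho(y)\le n$. This quantity is analogous to Iacono's unified bound for search structures [Ia].

**Lemma 5.** $\sum_{y\ge2}\log\rho(y)\le Cn$.

*Proof.* Suppose $\rho(y)>4b^j$, and let $R$ be the $j$-row containing $y$. Every $y'<y$ in $R$ has $d(y,y')>3b^j$. At most $2b^j$ walls have an end in $R$. So more than $b^j$ walls spanning $R$ separate $y'$ from $y$.

Apply this to the nearest such $y'$ on the left of $y$ and the nearest on the right, where they exist. The two sets of separating walls are disjoint, and each wall lies in $\mathcal W_j$ independently with probability $b^{-j}$. So $y$ is the least value in its class with probability at least $(1-1/e)^2>1/3$. By Lemma 4,
$$\#\{y:\rho(y)>4b^j\}\le3\,\mathbb Ef_j\le Cn/b^j.$$
Finally,
$$\sum_{y\ge2}\log\rho(y)\le n\log4+\log b\sum_{j\ge0}\#\{y:\rho(y)>4b^j\}\le Cn.\qquad∎$$

**Proof of Theorem 1(a).** We rebuild $\pi$ by inserting its values in increasing order, as in Françon and Viennot [FV]. For each value, record whether it is the bottom of an ascent and whether it is the top of an ascent.

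Before inserting $y$, we know the left-to-right order of $1,\dots,y-1$. We also know which of these values are *open*, meaning immediately followed in $\pi$ by a value at least $y$.

Let $g$ be the number of open values to the left of $y$. The nearest smaller value to the left of $y$, if there is one, is open. So $y$ is inserted immediately after the $g$-th open value, or at the front if $g=0$. The $g$-th open value then ceases to be open exactly when $y$ is the top of an ascent. The value $y$ becomes open exactly when it is the bottom of an ascent. No other value changes status.

It remains to specify $g$. Choose $y'$ attaining $\rho(y)$. Then $g$ equals the number of open values strictly to the left of $y'$, plus an integer $\delta$ with $|\delta|=d(y,y')$. Record the pair $(y-y',\delta)$. For a given value $\rho$ of $\rho(y)$ there are fewer than $2\rho$ such pairs.

These records determine $\pi$. Hence
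$$\sum_{\pi\text{ avoiding }p}\ \prod_{y\ge2}\rho(y)^{-3}\le4^n\Big(\sum_{\rho\ge1}2\rho^{-2}\Big)^{n-1}\le14^n.$$
By Lemma 5, each product on the left is at least $e^{-Cn}$. So $\alpha_n(p)\le C^n$. ∎

## 4. Sequences of crossings

From now on $p$ is as in Theorem 1(b). After reversing if necessary, fix a labelling $\lambda$ under which every bond has labels $(1,3)$ or $(4,2)$. Fix $\theta$ with $0<\theta<1/\kappa$.

A *crossing* is a quadruple $z=(z_1,z_2,z_3,z_4)$ with
$$z_1\le z_2<z_3\le z_4$$
and at most one equality. There are thus three *shapes* of crossing, and a crossing with no equality is *strict*. A crossing *appears* in a word if $z_1\to z_3$ and $z_4\to z_2$ are both steps of the word. In every family or sequence of crossings below, distinct members have disjoint sets of values.

A *copy* of $p$ in a family assigns distinct crossings to the blocks of $p$, subject to the following condition. If each letter $v$ is sent to coordinate $\lambda(v)$ of the crossing assigned to its block, then the resulting map on $[k]$ is increasing.

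A family is *thin* if it contains no copy of $p$. A sequence is *free* if it contains no copy whose crossings come in the same order as their blocks. Subsequences of free sequences are free. Directly from the definitions:

> (∗) Crossings that appear in disjoint factors of a $p$-avoider, read from left to right, form a free sequence.

The goal of this section is the following bound. Give a sequence of crossings with values in $[n]$ the *weight* $n^{-r}$, where $r$ is the number of distinct values it uses.

**Proposition 6.** *For $n\ge2$, the total weight $\Phi_m$ of the free sequences of $m$ crossings with values in $[n]$ satisfies*
$$\Phi_m\le (C\log^6n)^m\,(m!)^{-\theta}.$$

We first treat a special case. A family is *split* if its members all have the same shape, with $r$ distinct values each, and there are intervals $I_1<\dots<I_r$ such that the $j$-th smallest value of every member lies in $I_j$. In a *random split sequence*, all these values are chosen independently and uniformly from real intervals $I_j$.

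**Lemma 7.** *A random split sequence of length $N$ is thin with probability at most $C^N/N!$. If $\kappa=1$, no split family with at least $8k+2$ members is thin.*

*Proof.* Let $p^+$ consist of the blocks whose labels lie in $\{1,3\}$, and let $p^-$ consist of the other blocks. Sort the family by $z_3$ if its shape has $z_3=z_4$, and by $z_1$ otherwise. A copy of $p^+$ in an initial segment and a copy of $p^-$ in the remaining segment together form a copy of $p$. Indeed, all comparisons between letters with different labels follow from splitness or from the sorting.

Represent each block of $p^+$ by a point in the plane whose coordinates are its letters with labels $1$ and $3$. Fill in missing coordinates with arbitrary new numbers. These points form a classical pattern $\tau^+$; take $\tau^+=1$ if $p^+$ is empty. A subfamily contains a copy of $p^+$ whenever its points $(z_1,z_3)$ contain $\tau^+$. Define $\tau^-$ likewise, using $(z_2,z_4)$.

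If the family is thin, then for some $0\le j<N$ its first $j$ members avoid $\tau^+$ and its last $N-1-j$ members avoid $\tau^-$. To see this, take the largest $j<N$ with the first property. For fixed $j$, the two point sets form independent uniform permutations. By [MT], the probability of being thin is at most
$$\sum_{j<N}\frac{C^{N-1}}{j!\,(N-1-j)!}=\frac{(2C)^{N-1}}{(N-1)!}.$$
This proves the first claim.

If $\kappa=1$, then $p^+$ has at most one bond. Among any $4k+1$ members of a split family, one has neither its $z_1$ nor its $z_3$ among the $k$ smallest or $k$ largest values of that coordinate. Use it for the bond. The other letters of $p^+$ fall into four groups, according to their label and to whether they lie above or below the bond letter with that label. Each group has at least $k$ suitable crossings. So we can choose disjoint sets of crossings for the groups and assign each set in increasing order. If there is no bond, any disjoint sets of the right sizes will do.

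The same argument applies to $p^-$. Using the first $4k+1$ members for $p^+$ and the next $4k+1$ for $p^-$ proves the second claim. ∎

We need a multicolour form of the Sauer–Shelah lemma. Results of this form are known (see [CP, §5]), and we include the short proof.

**Lemma 8.** *For $b\ge k\ge2$ there is $\eta\in(0,1)$ with the following property. If $X$ is finite and $\mathcal F\subseteq[b]^X$ has more than $k^{|X|}$ members, then there are $Y\subseteq X$ with $|Y|\ge\eta|X|$ and a $k$-set $\Lambda\subseteq[b]$ such that every map $Y\to\Lambda$ extends to a member of $\mathcal F$.*

*Proof.* A *cube* of $\mathcal F$ is a set $Y\subseteq X$ together with $k$-sets $(\Lambda_y)_{y\in Y}$ such that every element of $\prod_y\Lambda_y$ extends to a member of $\mathcal F$. We claim that
$$|\mathcal F|\le\sum_{\text{cubes}}(k-1)^{|X\setminus Y|}.$$
This is clear for $X=\varnothing$. Otherwise fix $x\in X$. Let $\mathcal F'$ be the set of restrictions to $X\setminus\{x\}$. For a $k$-set $\Lambda$, let $\mathcal F_\Lambda$ consist of those restrictions that extend to $\mathcal F$ by every colour in $\Lambda$. Since $a\le k-1+\binom ak$ for all integers $a\ge0$,
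$$|\mathcal F|\le(k-1)|\mathcal F'|+\sum_\Lambda|\mathcal F_\Lambda|.$$
The claim follows by induction.

If the conclusion of the lemma fails, every cube uses each $k$-set fewer than $\eta|X|$ times. For small enough $\eta$, the number of cubes is then at most
$$\Big(\sum_{i\le\eta|X|}\binom{|X|}i\Big)^{\binom bk}\le\Big(\frac k{k-1}\Big)^{|X|}.$$
So $|\mathcal F|\le k^{|X|}$. ∎

**Lemma 9.** *The probability $q_m$ that a random split sequence of length $m$ is free is at most $C^m(m!)^{-\theta}$.*

*Proof.* Choose $b\ge k$ with $\log k/\log b\le1/\kappa-\theta$, and take $\eta$ from Lemma 8. For $m\ge1$, put
$$T=\frac{8k+2}{\eta}\,m^{1-1/\kappa}.$$
Call a sequence *rich* if no $N\ge T$ consecutive terms contain a thin subfamily of size at least $\eta N$.

We claim that a family $X$ of $N\le b^L$ crossings has at most $(Tk^L)^N$ orderings that are both free and rich. We use induction on $L$. The claim is clear if $N<T$, and this covers $L=0$.

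Let $N\ge T$, and assume that such an ordering exists. Then $X$ has no thin subfamily of size at least $\eta N$. Cut the $N$ places into $b$ consecutive parts, each of size at most $b^{L-1}$. An ordering of $X$ colours each crossing by its part.

Suppose the free orderings gave more than $k^N$ colourings, and take $Y$ and $\Lambda$ from Lemma 8. The family $Y$ is not thin, so it contains a copy of $p$, which uses at most $k$ crossings. Some free ordering gives these crossings increasing colours in the order of their blocks. This contradicts freeness.

So there are at most $k^N$ colourings. In a free and rich ordering, each part is free and rich. The claim follows by induction.

Take $L=\lceil\log_bm\rceil$, so that $Tk^L\le Cm^{1-\theta}$. A random sequence is a uniformly random ordering of its members. Hence
$$\Pr(\text{free and rich})\le (Cm^{1-\theta})^m/m!\le (eC)^m(m!)^{-\theta}.$$
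If $\kappa=1$, every split sequence is rich by Lemma 7, and we are done.

Let $\kappa=2$. A sequence that is not rich has a thin subfamily of some size $x\ge\sqrt m$ lying within at most $x/\eta$ consecutive places. There are at most $m2^{x/\eta}$ choices for the places of this subfamily. If the sequence is free, its other $m-x$ terms form a free sequence, independent of the subfamily. By Lemma 7,
$$q_m\le C^m(m!)^{-\theta}+\sum_{\sqrt m\le x\le m}m2^{x/\eta}\,\frac{C^x}{x!}\,q_{m-x}.$$
In the sum we have $m\le4^x$ and $x!\ge(\sqrt m/e)^x$. Also $(m!/(m-x)!)^\theta\le m^{x/2}$, since $\theta<1/2$. So there is a constant $C_1$ such that $u_m=(m!)^\theta q_m$ satisfies
$$u_m\le C_1^m+\sum_{x=1}^mC_1^xu_{m-x},\qquad u_0=1.$$
Induction gives $u_m\le(3C_1)^m$. ∎

**Proof of Proposition 6.** Let $h=\lceil\log_2n\rceil$. Identify each value $y\in[n]$ with the $h$-digit binary expansion of $y-1$.

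Consider a crossing with distinct values $y_1<\dots<y_r$. Let $P_j$ be the shortest prefix of $y_j$ that is a prefix of none of its other values. The *box* $g$ of the crossing consists of its shape and the list $(P_1,\dots,P_r)$. Its *volume* is $v_g=2^{-\sum_j|P_j|}$. Crossings with the same box form a split family. We claim that
$$\sum_g\sqrt{v_g}\le3h^3.\tag{3}$$

Fix the shape and, for each $j<r$, the length of the longest common prefix of $y_j$ and $y_{j+1}$. There are at most $3h^3$ choices. They determine the ordered rooted tree formed by all prefixes of $P_1,\dots,P_r$. The digits on the edges below a node with two children are forced. So if $u$ nodes have exactly one child, there are at most $2^u$ boxes with this tree. By minimality of the $P_j$, each of these $u$ nodes lies above at least two leaves. Thus $\sum_j|P_j|\ge2u$ and $\sqrt{v_g}\le2^{-u}$. This proves (3).

Choose $a$ crossings independently and uniformly from a box $g$, using all $h$-digit strings with the given prefixes. Conditioned on having disjoint values, their relative order is that of a random split sequence. We have $(2^h/n)^r\le16$. So by Lemma 9, the free sequences of length $a$ in this box have total weight at most $(Cv_g)^a(a!)^{-\theta}$.

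Now classify free sequences by the number $m_g$ of terms in each box, and write $\mu=m!/\prod_g m_g!$. Then
$$\Phi_m\le C^m\sum_{(m_g)}\mu\prod_g\frac{v_g^{m_g}}{(m_g!)^\theta}
=\frac{C^m}{(m!)^\theta}\sum_{(m_g)}\mu^{1+\theta}\prod_gv_g^{m_g}.$$
Since $\theta\le1$, the last sum is at most
$$\Big(\sum_{(m_g)}\mu\prod_gv_g^{m_g/2}\Big)^2=\Big(\sum_g\sqrt{v_g}\Big)^{2m}.$$
Apply (3). ∎

## 5. The sharp Bell upper bound

We cut an avoider into factors that each contain a crossing. Proposition 6 bounds the number of ways to distribute the values among these factors. We then show that, apart from a negligible set of avoiders, there are only $e^{o(n)}$ ways to arrange the values within the factors.

### 5.1. Spirals

A word is a *spiral* if each letter is larger than all earlier letters or smaller than all earlier letters.

**Lemma 10.** *If a spiral followed by one letter $z$ is not a spiral, then a crossing appears in the resulting word.*

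*Proof.* The letter $z$ lies strictly between the minimum and the maximum of the spiral. The last letter $y$ of the spiral is one of these two extremes.

If $y$ is the maximum, the spiral has an ascent $x\to x'$ with $x<z<x'\le y$. Then $(x,z,x',y)$ appears. If $y$ is the minimum, the spiral has a descent $x'\to x$ with $y\le x<z<x'$. Then $(y,x,z,x')$ appears. ∎

Given an avoider $\pi$, repeatedly remove the shortest prefix that is not a spiral. This gives a factorization
$$\pi=F_1\cdots F_mF_{m+1}.$$
Each of $F_1,\dots,F_m$ is a spiral followed by one letter, and $F_{m+1}$ is a possibly empty spiral. Choose a crossing in each of $F_1,\dots,F_m$. By (∗), these crossings form a free sequence.

### 5.2. Acyclic graphs

Let $n$ be large, and set
$$Q=\lceil e^{\sqrt{\log n}}\rceil,\qquad W=Q^3,\qquad M=\lceil n/(\log n)^{1/4}\rceil.$$
Cut the positions into *windows* of length $W$, the last possibly shorter. Cut the values into $Q$ intervals, called *bands*, each of size at most $2n/Q$.

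In each window, choose a maximal family of disjoint strict crossings appearing in it. Call these crossings and their entries *marked*.

For each window $w$, define a directed graph $G_w$ on $[Q]$. It has an edge $i\to j$ if some step between two unmarked entries of $w$ goes from band $i$ to band $j$. By maximality,
$$G_w\text{ has no edges }i_1\to i_3\text{ and }i_4\to i_2\text{ with }i_1<i_2<i_3<i_4.\tag{4}$$
The list of all these graphs can be chosen in at most $2^{Q^2\lceil n/W\rceil}=e^{o(n)}$ ways.

Call an edge *exceptional* if it is a loop, the longest edge entering its head from below, or the longest edge entering its head from above. There are at most $3Q$ exceptional edges in $G_w$.

**Lemma 11.** *The non-exceptional edges of $G_w$ form an acyclic graph.*

*Proof.* Suppose they contain a directed cycle. Let $i_1$ be its least vertex, and let $i_1\to i_3$ be its edge leaving $i_1$. The cycle returns to $i_1$, so it has an edge $i_4\to i_2$ with $i_1\le i_2<i_3\le i_4$. Neither edge is exceptional. So $G_w$ has edges $i_1'\to i_3$ and $i_4'\to i_2$ with $i_1'<i_1$ and $i_4'>i_4$. This contradicts (4). ∎

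Call the avoider $\pi$ *regular* if all of the following hold:

1. $m<M$;
2. there are fewer than $M$ marked crossings;
3. fewer than $2M$ steps lie within a window and follow an exceptional edge of its graph.

**Lemma 12.** *The number of irregular avoiders is $o(B_n)$.*

*Proof.* We have $B_n/n!=\exp(-(1+o(1))\,n\log\log n)$. We bound the probability that a uniformly random permutation is an avoider violating each condition. The probability that $r$ given positions hold $r$ given values is at most $(n-r)!/n!\le(e/n)^r$.

*Condition 1.* Take the crossings chosen in $F_1,\dots,F_M$. The positions of their ascents and descents can be specified in at most $4^n$ ways, since ascents and descents are matched in left-to-right order. By Proposition 6, the probability is at most
$$4^ne^{4M}\Phi_M\le\exp\big(-(\theta-o(1))M\log n\big).$$

*Condition 2.* Take $M$ marked crossings. Their positions can be specified in at most $2^nW^M$ ways, by choosing the ascents and then a descent in the same window for each ascent. Divide these crossings into $W$ classes according to the position of the ascent within its window. Let the class sizes be $M_1,\dots,M_W$.

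Each class has at most one crossing per window, so it is free by (∗). Also $\prod_cM_c!\ge M!/W^M$. For fixed positions, the probability is therefore at most
$$e^{4M}\prod_c\Phi_{M_c}\le(C\log^6n)^M(W^M/M!)^\theta.$$
Since $W=n^{o(1)}$, the total is again at most $\exp(-(\theta-o(1))M\log n)$.

*Condition 3.* Among any $2M$ steps, some $M$ are pairwise disjoint. Specify the graphs and the positions of these $M$ steps. Each of the steps has at most $3Q(2n/Q)^2$ possible pairs of values. So the probability is at most
$$e^{o(n)}\,2^n(12e^2/Q)^M=\exp\big(-(1+o(1))\,n(\log n)^{1/4}\big).$$

All three bounds are $o(B_n/n!)$. ∎

### 5.3. Counting regular avoiders

**Lemma 13.** *At most $e^{o(n)}$ regular avoiders have any given list of value sets for $F_1,\dots,F_{m+1}$, uniformly in the list.*

*Proof.* Cut $\pi$ in the following places:

* between windows, and between the factors $F_i$;
* before the last letter of each of $F_1,\dots,F_m$;
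* at every step that involves a marked entry or follows an exceptional edge.

By regularity this produces $O(M)=o(n)$ pieces. Record:

* the graphs $G_w$ and the positions of the cuts;
* the set of first letters and the set of last letters of the nonempty $F_i$;
* for each piece, how many of its letters exceed the first letter of its factor $F_i$.

Apart from the graphs, these data are subsets of $[n]$ of size $O(M)$ and a list of $O(M)$ nonnegative integers with sum at most $n$. So there are $e^{o(n)}$ possible records.

In a spiral, the letters above the first letter appear in increasing order, and those below it appear in decreasing order. Hence the record and the value sets of the $F_i$ determine the value set of every piece.

Each piece follows a directed path in the acyclic graph of Lemma 11. Its letters therefore lie in distinct bands, and they appear in the order given by any topological ordering of that graph. So each piece is determined, and hence so is $\pi$. ∎

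**Proof of Theorem 1(b).** Fix $m<M$. To specify the value sets of the $F_i$, first specify the free sequence of chosen crossings. Suppose it uses $r\le4m$ values. Then assign each of the other $n-r$ values to one of the $m+1$ factors. The number of possibilities is at most
$$\sum_{\text{free sequences}}(m+1)^{n-r}\le(m+1)^n\Big(\frac n{m+1}\Big)^{4m}\Phi_m.$$

Uniformly for $m<M$, both $m\log(n/(m+1))$ and $m\log\log n$ are $o(n)$. By Proposition 6, the right-hand side is thus at most
$$e^{o(n)}(m+1)^n\,n^{-\theta(m+1)}.$$
The function $x^nn^{-\theta x}$ on $x>0$ is largest at $x=n/(\theta\log n)$. Summing over $m$ and using Lemmas 12 and 13, we obtain
$$\alpha_n(p)\le o(B_n)+e^{o(n)}\Big(\frac{n}{e\,\theta\log n}\Big)^n.$$
This holds for every $0<\theta<1/\kappa$. Together with the lower bound of Section 2.3, it proves (b) and completes the proof of Theorem 1. ∎
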